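\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Elementary proofs of Totaro's theorems on Kodaira vanishing
and terminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\A{\mathbf{A}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

If $A$ is an ample line bundle on a smooth complex projective variety $X$,
then $K_X+A$ has no higher cohomology, by Kodaira's theorem. Totaro proved
that in each characteristic $p>0$ this is false even for some smooth Fano
variety \cite[Theorems 2.1 and 3.1]{Totaro}. For odd $p$, a cone over one of
his varieties is terminal without being Cohen-Macaulay. The previous Fano
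example, due to Haboush and Lauritzen, was in characteristic 2 \cite{HL},
and Kov\'acs had used it to obtain a canonical singularity that is not
Cohen-Macaulay \cite{Kovacs}. More recently, Waldron and Witaszek found a
smooth Fano 4-fold with $H^1(X,O)\neq 0$, again in characteristic 2
\cite{WW}.

Totaro's proof is representation-theoretic. It uses the structure of
non-reduced parabolic subgroups, a theorem of Andersen on line bundles over
flag varieties, Kempf's vanishing theorem, and Weyl's dimension formula.
In characteristic 3 it also uses the classification of simple modules and
Steinberg's tensor product theorem. Characteristic 2 has its own argument.

We prove the same statements without any of these results (Theorems
\ref{index2} and \ref{lower}). We write down a class in $H^1$ explicitly.
If it were zero, then a certain product of $2\times 2$ determinants and a
power of $x_n$ would be in the image of the operator
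$\sum y_i\,\partial/\partial x_i$. Differentiating away the determinants and
setting $y=0$ shows that it is not. This one calculation (Lemma \ref{class})
covers both theorems and all the primes, including 2 and 3, and it uses no
vanishing theorem and no dimension count. The supplementary statements about
Euler characteristics follow from the Hilbert polynomial of projective space.

The varieties are Totaro's; their description as projectivized Frobenius
pullbacks is indicated in his paper and spelled out by Zdanowicz
\cite{Zdanowicz}. The closest precedent for the method is the note of
Lauritzen and Rao \cite{LR}, who treated the Haboush-Lauritzen variety as a
projective bundle and exhibited a section that does not lift. Our exact
sequence \eqref{seq} is a well-known piece of the de Rham complex, and its
cohomology sequence is the counterpart of the one Totaro derives from
Andersen's theorem. Following Kemper, Kohls used the nonsplit inclusion of the
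$p$th powers in $S^p$ to construct rings of invariants, for $SL(2)$ among
other groups, which are not Cohen-Macaulay \cite{Kohls}. Finally, we borrow
two devices from classical invariant theory: passing to the leading
coefficient of a covariant, as Roberts did, and Cayley's $\Omega$-process
(see \cite{Olver}).

Totaro also showed that the quotient of a 3-dimensional torus by inversion in
characteristic 2 is terminal and not Cohen-Macaulay
\cite[Theorem 5.1]{Totaro}, by constructing a resolution with eight
exceptional divisors. We give a short proof of that too (Theorem
\ref{threefold}). It constructs no resolution, and needs only the action of
the involution on two functions.

\section{A projective line bundle over the Grassmannian}
\label{setup}

Let $k=\F_p$ and $n\geq 3$. Let $G=\Gr(2,n)$ be the Grassmannian of planes in
$k^n$, let $E$ be the dual of the tautological subbundle, and let $L=\det E$
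be the Pl\"ucker line bundle. Thus $K_G=-nL$. The coordinate functions on
$k^n$ give sections $e_1,\ldots,e_n$ which generate $E$. On $G$, a twist $(b)$
means the tensor product with $L^{\otimes b}$.

Let $F$ be the absolute Frobenius morphism of $G$, and define
$$X_n=\P(F^*E),$$
the bundle of rank-1 quotients of $F^*E$. Write $H$ for its tautological
line bundle, and write $L$ also for the pullback of $L$. Then $X_n$ is a
smooth projective variety of dimension $2n-3$, and
$\Pic(X_n)=\Z H\oplus \Z L$.

The surjection $O_G^{\oplus n}\to F^*E$ embeds $X_n$ in $\P^{n-1}\times G$,
with $H$ coming from $O(1)$ on the first factor. So $aH+bL$ is very ample
whenever $a,b>0$. Since $\det F^*E=pL$, the canonical bundle formula for a
projective bundle gives
\begin{equation}
\label{canonical}
-K_{X_n}=2H+(n-p)L.
\end{equation}
In particular, $X_n$ is Fano for $n>p$. Pushing forward to $G$, we have
\begin{equation}
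\label{push}
H^i(X_n,H+bL)=H^i(G,(F^*E)(b))
\end{equation}
for all $i$ and $b$.

\section{Fano varieties of index 2 and their cones}

\begin{theorem}[Totaro]
\label{index2}
For every odd prime $p$, there is a smooth Fano variety $X$ over $\F_p$, of
dimension $2p+1$ and Picard number $2$, with a line bundle $A$ such that
$-K_X=2A$ and $H^1(X,A)\neq 0$. If $p\geq 5$, then also $\chi(X,A)<0$.
\end{theorem}

Since $A=K_X+3A$, this contradicts the conclusion of Kodaira's theorem.

\begin{corollary}[Totaro]
\label{cone}
For every odd prime $p$, some isolated terminal singularity of dimension
$2p+2$ over $\F_p$ fails to be Cohen-Macaulay.
\end{corollary}

\begin{proof} (Corollary \ref{cone})
This is the usual cone argument. The normal variety
$C=\Spec\bigoplus_{m\geq 0}H^0(X,mA)$ is resolved by the total space
$q\colon T\to X$ of $-A$. The map $T\to C$ contracts the zero section $Z$ to
the vertex $o$ and is an isomorphism elsewhere. We have
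$K_T=q^*(K_X+A)=-q^*A\sim Z$. So $K_C\sim 0$, and the only exceptional divisor
has discrepancy 1. A variety is terminal if all exceptional divisors on one
resolution have positive discrepancy \cite[Corollary 2.12]{Kollar}, and so $C$
is terminal. On the other hand,
$$H^2_o(C,O)=H^1(C-o,O)=\bigoplus_{m\in\Z}H^1(X,mA)\neq 0.$$
Hence $C$ has depth $2<2p+2$ at $o$.
\end{proof}

The following lemma is the heart of the proof of Theorem \ref{index2}. We
will use it for $b=1$ here, and for $b=0$ and $b=-1$ in the next section.

\begin{lemma}
\label{class}
Let $b\geq -1$ and $n\geq\max(3,2b+3)$. Assume that $p$ is odd or that $b=-1$.
Then $H^1(X_n,H+bL)\neq 0$.
\end{lemma}

\begin{proof}
For a local basis $s,t$ of $E$, the $O_G$-linear differential
$d\colon S^pE\to S^{p-1}E\otimes E$ kills $s^p$ and $t^p$, and
$$d(s^{p-i}t^i)=i\,s^{p-1-i}t^{i-1}\,(s\,dt-t\,ds)\qquad\text{for }0<i<p.$$
Under a change of basis, $s\,dt-t\,ds$ is multiplied by the determinant. So
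the image of $d$ is $S^{p-2}E\otimes L$, and its kernel is the bundle $F^*E$
spanned by the $p$th powers. Putting $r=b+1$, we get an exact sequence
\begin{equation}
\label{seq}
0\to (F^*E)(b)\to (S^pE)(b)\xrightarrow{\ d\ } (S^{p-2}E)(r)\to 0.
\end{equation}
By \eqref{push}, it is enough to show that the global section
$$\gamma=e_n^{p-2}\prod_{j=1}^r(e_{2j-1}\wedge e_{2j})$$
of the last bundle does not lift. Suppose that $\gamma=df$ for a global
section $f$ of $(S^pE)(b)$.

Pull back to the variety $U\subset\A^n\times\A^n$ of linearly independent
pairs $(x,y)$. There $E$ has the basis $s,t$ dual to $x,y$, the bundle $L$ is
trivialized by $s\wedge t$, and $e_i=x_is+y_it$. Write
$$f=\sum_{i=0}^p f_i(x,y)\,s^{p-i}t^i.$$
The functions $f_i$ are polynomials, because the complement of $U$ has
codimension $n-1\geq 2$. Now $f$ assigns to each plane a form of degree $p$ on
that plane, with values in the fiber of $L^{\otimes b}$. The bases $(x,y)$ and
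$(x+\lambda y,y)$ span the same plane and give the same trivialization of $L$.
Evaluating the form at the vector $x+\lambda y$ in each of these bases, we find
$$f_0(x+\lambda y,y)=\sum_i f_i(x,y)\lambda^i.$$
Therefore $f_1=Df_0$, where $D=\sum_i y_i\,\partial_{x_i}$. The coefficient of
$s^{p-2}$ in $df$ is $f_1$, and so the equation $df=\gamma$ implies
\begin{equation}
\label{poly}
Df_0=x_n^{p-2}\prod_{j=1}^r(x_{2j-1}y_{2j}-x_{2j}y_{2j-1}).
\end{equation}

For $1\leq j\leq r$, consider Cayley's operator
$$\Omega_j=\partial_{x_{2j-1}}\partial_{y_{2j}}
-\partial_{x_{2j}}\partial_{y_{2j-1}}.$$
It commutes with $D$, because $[\partial_{x_i},D]=0$ and
$[\partial_{y_i},D]=\partial_{x_i}$. It takes the $j$th determinant in
\eqref{poly} to 2, and its variables occur in no other factor, as $n>2r$.
Applying all the $\Omega_j$ to \eqref{poly} gives
$$D(\Omega_1\cdots\Omega_rf_0)=2^rx_n^{p-2}.$$
The left side vanishes at $y=0$. The right side does not, since $p$ is odd or
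$r=0$. This is a contradiction.
\end{proof}

The next formula is needed only for the statements on Euler characteristics.
It is an instance of the Jacobi-Trudi identity, which we check directly. Put
$$h_m=\chi(\P^{n-1},O(m))=\binom{m+n-1}{n-1}.$$
Note that $h_{-2}=h_{-1}=0$ and $h_{n-1}=2h_{n-2}$.

\begin{lemma}
\label{euler}
For $b\geq -1$,
$$\chi(X_n,H+bL)=2h_bh_{p+b}-h_{b-1}h_{p+b+1}-h_{b+1}h_{p+b-1}.$$
\end{lemma}

\begin{proof}
Pulling back from $G$ to the flag variety $\P(E)$ preserves cohomology. There
we have a tautological sequence $0\to N\to E\to M\to 0$, with $M$ and $N$ line
bundles. So $(F^*E)(b)$ becomes an extension of $M^{p+b}\otimes N^b$ by
$M^b\otimes N^{p+b}$. It remains to show that
\begin{equation}
\label{jt}
\chi(\P(E),M^a\otimes N^c)=h_ah_c-h_{a+1}h_{c-1}\qquad\text{for }c\geq -1.
\end{equation}
The other projection of the flag variety identifies it with
$\P(R)\to\P^{n-1}$, where $R=\ker(O^{\oplus n}\to O(1))$. Here $M$ is pulled
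back from $O(1)$, and $N$ is the tautological quotient of $R$. For $c=-1$, both
sides of \eqref{jt} are zero. For $c\geq 0$, the left side is
$\chi(\P^{n-1},S^cR\otimes O(a))$. The trivial bundle $S^c(O^{\oplus n})$ has
a filtration with quotients $S^{c-i}R\otimes O(i)$ for $0\leq i\leq c$, and
$S^{c-1}(O^{\oplus n})\otimes O(1)$ has one with the same quotients for
$1\leq i\leq c$. Thus $[S^cR]=h_c[O]-h_{c-1}[O(1)]$ in the Grothendieck group,
which gives \eqref{jt}.
\end{proof}

\begin{proof} (Theorem \ref{index2})
Take $n=p+2$, $X=X_n$, and $A=H+L$. By section \ref{setup}, $X$ is Fano of
dimension $2p+1$ and Picard number 2, with $-K_X=2A$. Since $n\geq 5$, Lemma
\ref{class} with $b=1$ gives $H^1(X,A)\neq 0$. By Lemma \ref{euler} and the
relation $h_{p+1}=2h_p$,
$$\chi(X,A)=4nh_p-h_{p+2}-\frac{n(n+1)}{2}h_p
=\frac{(p+2)(5-p)}{2}\,h_p-h_{p+2}.$$
This is negative for $p\geq 5$.
\end{proof}

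\section{Smaller Fano varieties, in every characteristic}

We now drop the requirement that the ample line bundle be proportional to
$-K_X$. The same two lemmas then give examples of smaller dimension for odd
$p$, and an example for $p=2$.

\begin{theorem}[Totaro]
\label{lower}
For every prime $p$, there is a smooth Fano variety $X$ over $\F_p$ of Picard
number $2$, with a very ample line bundle $A$, such that
$H^1(X,K_X+A)\neq 0$. Its dimension is $5$ if $p=2$ and $2p-1$ otherwise.
If $p\neq 3$, then also $\chi(X,K_X+A)<0$.
\end{theorem}

\begin{proof}
Take $X=X_n$, with $n=4$ if $p=2$ and $n=p+1$ otherwise. By section
\ref{setup}, $X$ is Fano with the stated dimension and Picard number, and
$A=3H+L$ is very ample. By \eqref{canonical}, $K_X+A=H+bL$, where $b=-1$ if
$p=2$ and $b=0$ otherwise. In both cases, Lemma \ref{class} gives
$H^1(X,K_X+A)\neq 0$. By Lemma \ref{euler}, the Euler characteristic is
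$-h_0^2=-1$ for $p=2$. For odd $p$ we have $h_p=2h_{p-1}$, and so it is
$$2h_p-(p+1)h_{p-1}=(3-p)h_{p-1},$$
which is negative for $p\geq 5$.
\end{proof}

\section{The terminal 3-fold, without a resolution}

\begin{theorem}[Totaro]
\label{threefold}
Let $Y=(G_m)^3$ over $k=\F_2$, and let $\sigma$ be the involution that inverts
each of the coordinates $x_1,x_2,x_3$. Then the quotient
$X=Y/\langle\sigma\rangle$ is terminal, and it is not Cohen-Macaulay.
\end{theorem}

The failure of the Cohen-Macaulay property is a case of Fogarty's theorem
\cite{Fogarty}; we include the standard argument. For terminality, we compare
discrepancies on $X$ and $Y$ by means of the different, as Totaro does. The
simplification is to bound the different along an arbitrary divisor, instead
of computing it on a particular model.

\begin{proof}
The action is free outside the point $o=(1,1,1)$. Let $\bar o$ be the image of
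$o$ in the normal affine variety $X$. Then $f\colon Y-o\to X-\bar o$ is an
\'etale double cover, and so $X-\bar o$ is smooth. On $X-\bar o$, the sequence
$$0\to O\to f_*O\xrightarrow{1+\sigma}O\to 0$$
is exact, as one sees after splitting the cover. If $X$ were Cohen-Macaulay,
then $H^1(X-\bar o,O)=H^2_{\bar o}(X,O)$ would be zero. There would then be a
function $g\in O(Y-o)=O(Y)$ with $g+\sigma g=1$. Evaluating at $o$ gives
$0=1$. So $X$ is not Cohen-Macaulay.

The form $\omega=dx_1\wedge dx_2\wedge dx_3/(x_1x_2x_3)$ is $\sigma$-invariant
in characteristic 2, and so it descends to a volume form on $X-\bar o$. Thus
$K_X\sim 0$, and the discrepancy of an exceptional prime divisor $\Gamma$ on a
normal birational model over $X$ is the order $a$ of $\omega$ along $\Gamma$.
We must show that $a>0$. Since smooth varieties are terminal, we can assume
that $\Gamma$ maps to $\bar o$.

Let $B\subset k(X)$ be the discrete valuation ring of $\Gamma$, and let $C$ be
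its integral closure in $k(Y)$. Then $C$ contains $O(Y)$. It is finite of rank
2 over $B$, and $C/B$ is torsion-free, so that $C=B\oplus B\theta$ for some
$\theta$. Localize $C$ at a maximal ideal to get a discrete valuation ring
$C_v$, with normalized valuation $v$ and ramification index $e$ over $B$. As
$k$ is perfect, the modules $\Omega^1_{B/k}$ and $\Omega^1_{C_v/k}$ are free
of rank 3. The cokernel of $C_v\otimes_B\Omega^1_{B/k}\to\Omega^1_{C_v/k}$ is
$\Omega^1_{C_v/B}\cong C_v/(\sigma\theta-\theta)$, by differentiating the
minimal polynomial of $\theta$. Taking determinants gives
$$v(\omega)=ea+\delta,\qquad\text{where }\delta=v(\sigma\theta-\theta).$$
So we want to show that $v(\omega)>\delta$. Since $C=B\oplus B\theta$, we have
\begin{equation}
\label{different}
\delta\leq v(\sigma c-c)\qquad\text{for every }c\in C.
\end{equation}

The functions $x_i$ are units in $C$, and $v(1+x_i)>0$ because $v$ is centered
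at $o$. Number the coordinates so that $m=v(1+x_1)$ is the smallest of these
three values. Write
$$1+x_1=y,\qquad 1+x_2=yu,\qquad 1+x_3=yw,$$
with $u,w\in C_v$. Then $\sigma y=y/x_1$ and $\sigma u=ux_1/x_2$. In particular
the trace and norm of $u$ lie in $C_v\cap k(X)=B$, and so $u$, like $y$,
belongs to $C$. We compute:
$$\sigma y-y=\frac{y^2}{x_1},\qquad
\sigma u-u=\frac{y\,u(1+u)}{x_2},\qquad
\omega=\frac{y^2\,dy\wedge du\wedge dw}{x_1x_2x_3}.$$

If $u(1+u)$ is a unit in $C_v$, then \eqref{different} for $c=u$ gives
$\delta\leq m<2m\leq v(\omega)$. Otherwise, $y$ and one of $u$, $1+u$ are both
multiples of a uniformizer $\tau$. Then $dy$ and $du$ are both multiples of
$d\tau$ modulo $\tau$, and so $dy\wedge du$ is divisible by $\tau$. Now
\eqref{different} for $c=y$ gives $\delta\leq 2m<v(\omega)$. In either case
$a>0$, and so $X$ is terminal.
\end{proof}

\section{Questions}

For $b=1$, Lemma \ref{class} already applies to $n=5$, for every odd $p$. The
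dimension in Theorem \ref{index2} grows only because $X_n$ is not Fano for
$n\leq p$. So the argument leaves untouched Totaro's question of whether Fano
varieties of a fixed dimension satisfy Kodaira vanishing in all sufficiently
large characteristics \cite[section 6]{Totaro}.

Totaro later found terminal 3-folds that are not Cohen-Macaulay in
characteristics 3 and 5 and in mixed characteristic, using partial resolutions
with toric singularities \cite{Totaro3}. Can their terminality also be checked
by applying a bound like \eqref{different} to a few functions?

\end{document}
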